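\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Linear Construction of Conservation Laws for Schr\"odinger Systems with Antisymmetric Potentials.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract :} Let $m\ge3$ and let $\Om$ be an antisymmetric potential, small in $L^{m/2}(B^m)$. Rivi\`ere put the system $-\Delta v=\Om\,v$ in divergence form by means of a bounded invertible solution of $\Delta A+A\Om=0$, built from a nonlinear gauge. We obtain $A$ from a linear contraction and read its bounds off one identity for $AA^t$. For $m=3,4$ this proves his theorem, with a stronger estimate. For $m\ge5$ we show that one assertion of the 2009 statement, the uniform closeness of $A$ to $O(n)$, is false. We prove all the other assertions, together with an $L^m$ bound for $A^{-1}\nabla A$.

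\section{Introduction}

In \cite{Ri1} Rivi\`ere found that the two-dimensional system $-\Delta u=\Om\cdot\nabla u$ is equivalent to a conservation law when $\Om$ is antisymmetric and small in $L^2$. In \cite{Ri2} he turned to the system
\begin{equation}\label{I.1}
-\Delta v=\Om\,v
\end{equation}
on the unit ball $B^m$ of $\R^m$, $m\ge3$. Here $v\in L^{m/(m-2)}(B^m,\R^n)$, $\Om\in L^{m/2}(B^m,so(n))$, and $so(n)$ is the space of antisymmetric $n\times n$ matrices. The product $\Om v$ is only known to be integrable, so the usual bootstrap does not start.

The main result of \cite{Ri2} (Theorem 2 of the arXiv version, to which we always refer) assigns to every small $\Om$ a map $A\in L^\infty\cap W^{2,m/2}(B^m,Gl_n(\R))$ with
\begin{equation}\label{I.2}
\Delta A+A\,\Om=0
\end{equation}
and asserts that\footnote{The second term is printed there with $A$ in place of $A-\Id$. The subtraction is needed, as the case $\Om=0$ shows. A Sobolev map with values in $Gl_n(\R)$ is one which is invertible almost everywhere.}
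\begin{equation}\label{I.3}
\|\dist(A,O(n))\|_{L^\infty(B^m_{1/2})}+\|A-\Id\|_{W^{2,m/2}(B^m)}\le C\,\|\Om\|_{L^{m/2}(B^m)}\ .
\end{equation}
The map $A$ is obtained there as a product $QP$. The factor $P$ takes values in $SO(n)$ and solves a nonlinear equation, which is treated by Uhlenbeck's method \cite{Uh}: approximation of $\Om$, inversion of the linearized operator, and an open and closed argument. The factor $Q$ solves a second system whose coefficients depend on $P$. The related constructions in \cite{Ri3}, \cite{DR} and \cite{Ba} also begin with a rotation valued gauge.

We show that neither factor is needed. We extend $\Om$ by zero and solve the linear equation $A=\Id+\Gamma*(A\Om)$, where $\Gamma$ is the fundamental solution of $-\Delta$ on $\R^m$. Antisymmetry then gives
\begin{equation}\label{I.4}
\Id-AA^t=2\,\Gamma*\sum_{j=1}^m\p_jA\,\p_jA^t\ .
\end{equation}
The sign of the right-hand side bounds $A$, and its size measures the distance from $A$ to $O(n)$. This leads to the following theorem.

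\begin{Th}\label{th1}
Let $m\ge3$ and $n\ge1$. There are $\ep_0>0$ and $C>0$, depending only on $m$ and $n$, and a map
\[
\mathcal S:\ \big\{\Om\in L^{m/2}(B^m,so(n)):\|\Om\|_{L^{m/2}}<\ep_0\big\}\longrightarrow L^\infty\cap W^{2,m/2}(B^m,Gl_n(\R))
\]
such that $A=\mathcal S(\Om)$ solves (\ref{I.2}) and has the following properties.
\begin{itemize}
\item[i)] $AA^t\le\Id$ almost everywhere, and $\|A-\Id\|_{W^{2,m/2}(B^m)}\le C\,\|\Om\|_{L^{m/2}}$.
\item[ii)] If $m=3$ or $m=4$, then $\|\dist(A,O(n))\|_{L^\infty(B^m)}\le C\,\|\Om\|^2_{L^{m/2}}$.
\item[iii)] For every $m\ge3$, $\|A^{-1}\nabla A\|_{L^m(B^m)}\le C\,\|\Om\|_{L^{m/2}}$.\hfill$\Box$
\end{itemize}
\end{Th}

For $m=3,4$ this contains the whole statement of \cite{Ri2}, and the distance estimate is now quadratic and valid up to the boundary. For $m\ge5$ it contains everything except the bound on the first term of (\ref{I.3}). That bound is false, however $A$ is chosen, except in the trivial case $n=1$.

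\begin{Prop}\label{pr1}
Let $m\ge5$ and $n\ge2$. There are potentials $\Om\in L^{m/2}(B^m,so(n))$ of arbitrarily small norm such that every solution $A\in W^{2,m/2}(B^m,M_n(\R))$ of (\ref{I.2}) satisfies
\[
\|\dist(A,O(n))\|_{L^\infty(B^m_\rho)}\ge1\qquad\mbox{for all }\rho\in(0,1)\ .
\]
\hfill$\Box$
\end{Prop}

The two consequences drawn in \cite{Ri2}, the conservation law and the sub-criticality, remain true in every dimension. As in that paper, $A\nabla v$ stands for $\nabla(Av)-\nabla A\,v$.

\begin{Co}\label{co1}
Let $m\ge3$, $\Om\in L^{m/2}(B^m,so(n))$ and $v\in L^{m/(m-2)}(B^m,\R^n)$.
\begin{itemize}
\item[a)] If $\|\Om\|_{L^{m/2}}<\ep_0$ and $A=\mathcal S(\Om)$, then (\ref{I.1}) is equivalent to
\begin{equation}\label{I.5}
\dv(A\,\nabla v-\nabla A\,v)=0\ .
\end{equation}
\item[b)] Whatever the size of $\Om$, a solution of (\ref{I.1}) lies in $L^\infty_{loc}\cap W^{2,m/2}_{loc}(B^m)$.\hfill$\Box$
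\end{itemize}
\end{Co}

Three remarks situate these results.

\begin{Rm}\rm
The idea of bounding $A$ through a subharmonic quantity is Rivi\`ere's. He proves in \cite{Ri2} that $|Q^tX|^2$ is subharmonic for each $X\in\R^n$. Since $QQ^t=AA^t$, our observation is that this computation can be made on $A$ itself, with no gauge. The proof of iii) follows the pattern of Uhlenbeck's a priori estimate \cite{Uh}, namely a div-curl system with quadratic terms and a continuity argument. Here the latter concerns one real function of one variable. Part b) of the corollary is an application of Kato's inequality \cite{Ka}.
\end{Rm}

\begin{Rm}\rm
The step of \cite{Ri2} that fails is the appeal to Harnack's inequality in the proof of its Lemma 1. It bounds the supremum of the nonnegative superharmonic function $|X|^2-|Q^tX|^2$ by its integral, and superharmonic functions obey no such bound. As we recall it, the later journal version is stated with almost everywhere invertibility and an estimate of type iii), and obtains the local boundedness of $v$. We have not been able to check this against its text, and we claim no priority for the statements of iii) and b).
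\end{Rm}

\begin{Rm}\rm
Lorentz spaces explain the threshold $m=4$. If moreover $\Om\in L^{m/2,2}$, then O'Neil's inequalities \cite{ON} give $\nabla A\in L^{m,2}$, hence $|\nabla A|^2\in L^{m/2,1}$. As $\Gamma\in L^{m/(m-2),\infty}$, identity (\ref{I.4}) yields ii) in every dimension, with the $L^{m/2,2}$ norm on the right. The inclusion $L^{m/2}\subset L^{m/2,2}$ holds exactly when $m\le4$. The second index $2$ is also the borderline one for $-\Delta u=\Om\cdot\nabla u$ in higher dimensions, see \cite{Ba}.
\end{Rm}

Section 2 contains the proof of theorem~\ref{th1}, and section 3 that of corollary~\ref{co1}. The counterexample of proposition~\ref{pr1} is given in the appendix.

\section{Proof of theorem~\ref{th1}.}

We extend $\Om$ by zero and work on $\R^m$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^m)$, $|\cdot|$ for the Hilbert--Schmidt norm of matrices, and $\Gamma(x)=c_m|x|^{2-m}$. Besides the Sobolev and Poincar\'e inequalities, we use the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities (see \cite{St}) and Hardy's inequality:
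\begin{align}
\|\Gamma*f\|_{mp/(m-2p)}&\le C\|f\|_p&&(1<p<m/2),\label{HLS2}\\
\|\nabla\Gamma*f\|_{mp/(m-p)}&\le C\|f\|_p&&(1<p<m),\label{HLS1}\\
\|\nabla^2(\Gamma*f)\|_p&\le C\|f\|_p&&(1<p<\infty,\ f\mbox{ compactly supported}),\label{CZ}\\
\big\|\,|x-\cdot|^{-1}F\big\|_{m/2}&\le C\|\nabla F\|_{m/2}&&(F\in L^m,\ x\in\R^m).\label{Ha}
\end{align}
We also use Liouville's theorem in this form: a harmonic function on $\R^m$ which is a finite sum of functions in spaces $L^p$, $1\le p<\infty$, is zero. Indeed, its averages over large balls tend to $0$.

\medskip
\noindent{\bf Step 1 : construction of $A$ and proof of (\ref{I.4}).}
Let $r=2m/(m+2)$ and $\sigma=2m/(m-2)$. These exponents are conjugate, $1<r<m/2$, and $\Om\in L^r$. By (\ref{HLS2}) and H\"older's inequality,
\[
\|\Gamma*(U\Om)\|_\sigma\le C\,\|U\Om\|_r\le C\,\|\Om\|_{m/2}\,\|U\|_\sigma\ .
\]
For small $\ep_0$, the map $U\mapsto\Gamma*((\Id+U)\Om)$ is therefore a contraction of $L^\sigma(\R^m,M_n(\R))$. Let $U$ be its fixed point, put $A=\Id+U$, and let $\mathcal S(\Om)$ be the restriction of $A$ to $B^m$. Then (\ref{I.2}) holds on $\R^m$.

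We have $A\in L^\sigma_{loc}$ and $\Delta A\in L^r$, and $\nabla A\in L^2$ by (\ref{HLS1}). Mollification thus justifies the Leibniz rule
\[
\Delta(AA^t)=-A(\Om+\Om^t)A^t+2G=2G\ ,\qquad G:=\sum_j\p_jA\,\p_jA^t\in L^1\ .
\]
So $AA^t-\Id+2\,\Gamma*G$ is harmonic. Now $AA^t-\Id=U+U^t+UU^t$ is in $L^\sigma+L^{\sigma/2}$. Also $\Gamma*G$ is in $L^1+L^\sigma$, because $\Gamma$ is. Liouville's theorem gives (\ref{I.4}).

\medskip
\noindent{\bf Step 2 : proof of i).}
The matrix $G$ is symmetric and nonnegative, so (\ref{I.4}) gives $AA^t\le\Id$. Hence $|A\Om|\le|\Om|$. We apply (\ref{HLS1}), (\ref{CZ}) and Young's inequality to $U=\Gamma*(A\Om)$ and find
\begin{equation}\label{II.1}
\|\nabla A\|_m+\|\nabla^2A\|_{m/2}+\|A-\Id\|_{L^{m/2}(B^m)}\le C\,\|\Om\|_{m/2}\ .
\end{equation}
This proves i).

\medskip
\noindent{\bf Step 3 : proof of ii).}
Let $m=3$ or $4$. By (\ref{I.4}), H\"older's inequality, (\ref{Ha}) and (\ref{II.1}), for almost every $x$,
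\begin{align*}
|\Id-AA^t|(x)&\le C\int_{\R^m}\frac{|\nabla A(y)|^2}{|x-y|^{m-2}}\,dy\\
&\le C\,\big\|\,|x-\cdot|^{-1}\nabla A\big\|_{m/2}^{m-2}\ \|\nabla A\|_m^{4-m}\le C\,\|\Om\|_{m/2}^2\ .
\end{align*}
The singular values $\lambda_i$ of $A$ lie in $[0,1]$, so $0\le1-\lambda_i\le1-\lambda_i^2$. The polar decomposition then gives $\dist(A,O(n))\le|\Id-AA^t|$, and ii) follows. For small $\ep_0$ we also get $\lambda_i\ge1/2$. Thus $A$ has a bounded inverse, and iii) follows from (\ref{II.1}). {\it The theorem is now proved for $m=3,4$.}

\medskip
It remains to prove invertibility and iii) for $m\ge5$; the argument works for all $m\ge3$. If $A$ were known to have a bounded inverse, the divergence and the curl of $\om=A^{-1}\nabla A$ would be bounded by $C(|\Om|+|\om|^2)$. To make use of this, we add columns to $A$ so that it has full rank. For $s>0$ let $E=(A\ \ s\,\Id)$, an $n\times2n$ matrix, and put
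\[
H=EE^t=AA^t+s^2\Id\ ,\qquad R=E^tH^{-1}\ ,\qquad\Pi=RE\ ,\qquad\om_j=R\,\p_jE\ .
\]
Then $\Pi$ is an orthogonal projection of $\R^{2n}$. Since $R^tR=H^{-1}$, we have
\begin{equation}\label{II.2}
\om_i^t\,\om_j=\p_iE^t\,H^{-1}\p_jE\ ,\qquad|\om|^2=\sum_j\tr\big(\p_jA^t\,H^{-1}\p_jA\big)\le s^{-2}|\nabla A|^2\ .
\end{equation}

\begin{Lm}\label{lm1}
If $\ep_0$ is small enough, then $\|\om\|_m\le C\,\|\Om\|_{m/2}$ with $C$ independent of $s$.\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm1}.}
For fixed $s$, the matrix $R$ is a smooth function of the bounded map $A$. By (\ref{II.1}) the chain and product rules apply, and they give
\begin{equation}\label{II.3}
\p_iR=(\Id-\Pi)\,\p_iE^t\,H^{-1}-\om_iR\ ,
\end{equation}
\[
\p_i\om_j=R\,\p_i\p_jE+(\Id-\Pi)\,\om_i^t\,\om_j-\om_i\,\om_j\ .
\]
The term $R\,\p_i\p_jE$ is symmetric in $i$ and $j$. By (\ref{I.2}), $R\,\Delta E=-\Pi\left(\begin{smallmatrix}\Om&0\\0&0\end{smallmatrix}\right)$. Hence, with $C$ independent of $s$,
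\begin{equation}\label{II.4}
|\dv\om|+|\p_i\om_j-\p_j\om_i|\le C\,(|\Om|+|\om|^2)\ .
\end{equation}
The functions $f_{ij}=\delta_{ij}\dv\om+\p_i\om_j-\p_j\om_i$ thus belong to $L^{m/2}$, and $\Delta\om_j=\sum_i\p_if_{ij}$. By (\ref{HLS1}), the harmonic function $\om_j+\sum_i(\p_i\Gamma)*f_{ij}$ is in $L^m$, so it vanishes. Using (\ref{HLS1}) again, we see that $N(s):=\|\om\|_m$ satisfies
\[
N(s)\le K\big(\|\Om\|_{m/2}+N(s)^2\big)\ ,\qquad K=K(m,n)\ .
\]
If $\ep_0\le1/(4K^2)$, this inequality excludes the value $N(s)=1/(2K)$. By (\ref{II.2}) and dominated convergence, $N$ is continuous on $(0,\infty)$ and tends to $0$ at infinity. So $N(s)<1/(2K)$ for all $s$, and therefore $N(s)\le2K\|\Om\|_{m/2}$.\hfill$\Box$

\medskip
\noindent{\bf End of the proof of theorem~\ref{th1}.}
The function $g_s=\log\det H$ satisfies $\p_jg_s=2\tr\om_j$. By lemma~\ref{lm1} and Poincar\'e's inequality,
\[
\int_{B^m}\int_{B^m}|g_s(x)-g_s(y)|\,dx\,dy\le C\qquad\mbox{for all }s>0\ .
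\]
As $s\to0$, $g_s$ tends to $-\infty$ on $Z=\{x\in B^m:\det A(x)=0\}$ and has a finite limit on $B^m\setminus Z$. By Fatou's lemma one of these two sets is null. For small $\ep_0$, (\ref{II.1}) shows that $|A-\Id|<1$ on a subset of $B^m$ of positive measure. So $Z$ is the null set, and $A$ is invertible almost everywhere. By (\ref{II.2}), $|\om|\to|A^{-1}\nabla A|$ almost everywhere in $B^m$. Lemma~\ref{lm1} and Fatou's lemma now give iii).\hfill$\Box$

\section{Proof of corollary~\ref{co1}.}

{\bf Proof of a).}
Let $\mathcal T$ be the space of compactly supported maps in $L^\infty\cap W^{2,m/2}(B^m,\R^n)$. It is stable under multiplication by matrices in $L^\infty\cap W^{2,m/2}$. For $\psi\in\mathcal T$ put
\[
\ell(\psi)=\int_{B^m}v\cdot(\Delta\psi-\Om\psi)\ .
\]
Since $\Delta A^t=\Om A^t$, every $\varphi\in\mathcal T$ satisfies
\[
\int_{B^m}\Big(Av\cdot\Delta\varphi+2\sum_j\p_jA\,v\cdot\p_j\varphi\Big)=\ell(A^t\varphi)\ .
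\]
Mollifications of an element of $\mathcal T$ converge in $W^{2,m/2}$, in $W^{1,m}$, and boundedly almost everywhere. So (\ref{I.1}) means that $\ell=0$ on $\mathcal T$, and (\ref{I.5}) means that $\ell=0$ on $A^t\mathcal T\subset\mathcal T$. In particular (\ref{I.1}) implies (\ref{I.5}).

Conversely, assume (\ref{I.5}) and let $\psi\in C_c^\infty(B^m,\R^n)$. The map $\psi_s=A^tH^{-1}A\,\psi$ lies in $A^t\mathcal T$, and $\psi_s\to\psi$ boundedly almost everywhere as $s\to0$. The matrix $A^tH^{-1}A$ is the upper left block of $\Pi$, and (\ref{II.3}) gives
\[
\p_j\Pi=(\Id-\Pi)\,\om_j^t+\om_j\,(\Id-\Pi)\ .
\]
Hence $|\nabla\Pi|\le2|\om|$, and $|\Delta\Pi|\le C(|\Om|+|\om|^2)$ by (\ref{II.4}). By lemma~\ref{lm1}, $\Delta\psi_s$ is bounded in $L^{m/2}$, so it converges weakly to $\Delta\psi$. Therefore $\ell(\psi)=\lim\ell(\psi_s)=0$, which is (\ref{I.1}).

\medskip
\noindent{\bf Proof of b).}
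We have $\Delta v\in L^1$, and $v\cdot\Delta v=-v\cdot\Om v=0$ almost everywhere. Let $v_k$ be mollifications of $v$ and let $\tau>0$. By convexity of $y\mapsto\sqrt{|y|^2+\tau}$,
\[
\Delta\sqrt{|v_k|^2+\tau}\ \ge\ \frac{v_k}{\sqrt{|v_k|^2+\tau}}\cdot\Delta v_k\ .
\]
On the right, the first factor converges boundedly almost everywhere and the second converges in $L^1_{loc}$. The product thus tends to $0$ in $L^1_{loc}$. Letting $k\to\infty$ and then $\tau\to0$, we find that $|v|$ is subharmonic. The mean value inequality gives $v\in L^\infty_{loc}$. Then $\Delta v\in L^{m/2}_{loc}$, and (\ref{CZ}) gives $v\in W^{2,m/2}_{loc}$.\hfill$\Box$

\appendix
\section{Appendix}

{\bf Proof of proposition~\ref{pr1}.}
Let $(e_i)$ be the standard basis of $\R^n$. For $\kappa>0$ put
\[
V(t)=\frac{\kappa}{t^2\sqrt{\log(e/t)}}\ ,\qquad\Om(x)=V(|x|)\,(e_1e_2^t-e_2e_1^t)\ .
\]
The function $V$ is decreasing on $(0,1)$. Since $m>4$,
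\[
\int_{B^m}|\Om|^{m/2}=C\,\kappa^{m/2}\int_0^1\frac{dt}{t\,(\log(e/t))^{m/4}}
\]
is finite, and it tends to $0$ with $\kappa$.

Suppose that a solution $A\in W^{2,m/2}$ of (\ref{I.2}) satisfies $\|\dist(A,O(n))\|_{L^\infty(B^m_\rho)}<1$. Below, $c$ and $C$ denote positive constants independent of $t$. The first two columns of $A$ solve $\Delta a_1=Va_2$ and $\Delta a_2=-Va_1$. Put
\[
h=|a_1|^2+|a_2|^2\ ,\qquad D=|\nabla a_1|^2+|\nabla a_2|^2\ .
\]
On $B^m_\rho$ we have $c\le h\le8$ and
\begin{equation}\label{A.1}
\Delta h=2D\ ,\qquad\dv(a_2\cdot\nabla a_1-a_1\cdot\nabla a_2)=Vh\ .
\end{equation}
We integrate the second identity over $B^m_t$. For almost every $t<\rho$,
\[
c\,t^m\,V(t)\le\int_{B^m_t}Vh\le C\int_{\p B^m_t}\sqrt D\le C\,t^{(m-1)/2}\Big(\int_{\p B^m_t}D\Big)^{1/2}\ .
\]
Thus $\int_{\p B^m_t}D\ge c\,t^{m-3}/\log(e/t)$. Integrating over the radii between $t/2$ and $t$ gives $\int_{B^m_t}D\ge c\,t^{m-2}/\log(e/t)$. By the first identity in (\ref{A.1}), the mean $M(t)$ of $h$ over $\p B^m_t$ satisfies
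\[
M'(t)=\frac2{|\p B^m_t|}\int_{B^m_t}D\ \ge\ \frac c{t\,\log(e/t)}\ .
\]
The right-hand side is not integrable at $0$, whereas $0\le M\le8$. This contradiction proves the proposition.\hfill$\Box$

\begin{thebibliography}{Ri3}
\bibitem[Ba]{Ba} Bayer, Carolin, ``Regularity and Rivi\`ere's $GL(m)$-gauge construction for elliptic systems with antisymmetric potentials in arbitrary dimensions.'' arXiv:2609.00826 (2026).
\bibitem[DR]{DR} Da Lio, Francesca; Rivi\`ere, Tristan, ``Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps.'' Adv. Math. 227 (2011), 1300--1348.
\bibitem[Ka]{Ka} Kato, Tosio, ``Schr\"odinger operators with singular potentials.'' Israel J. Math. 13 (1972), 135--148.
\bibitem[ON]{ON} O'Neil, Richard, ``Convolution operators and $L(p,q)$ spaces.'' Duke Math. J. 30 (1963), 129--142.
\bibitem[Ri1]{Ri1} Rivi\`ere, Tristan, ``Conservation laws for conformally invariant variational problems.'' Invent. Math. 168 (2007), 1--22.
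\bibitem[Ri2]{Ri2} Rivi\`ere, Tristan, ``Sub-criticality of Schr\"odinger systems with antisymmetric potentials.'' arXiv:0911.0988 (2009). Journal version: J. Math. Pures Appl. 95 (2011), 260--276.
\bibitem[Ri3]{Ri3} Rivi\`ere, Tristan, ``Conformally invariant variational problems.'' arXiv:1206.2116 (2012).
\bibitem[St]{St} Stein, Elias M., ``Singular Integrals and Differentiability Properties of Functions.'' Princeton University Press (1970).
\bibitem[Uh]{Uh} Uhlenbeck, Karen, ``Connections with $L^p$ bounds on curvature.'' Comm. Math. Phys. 83 (1982), 31--42.
\end{thebibliography}
\end{document}
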